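\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\cov}{\mathbb{C}ov}
\DeclareMathOperator{\var}{\mathbb{V}ar}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ex}{\mathbf e}
\newcommand{\bx}{\mathcal B}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Spitzer's formula and fractional Brownian motion]{Spitzer's formula and sup-functionals of fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Spitzer's formula for the expected supremum of a L\'evy process is an upper bound for drifted fractional Brownian motion, for every Hurst parameter $H\in(0,1)$, drift and time horizon. The same formula with an explicitly reduced variance is a lower bound. For $H\ge\hf$ this determines $\e\sup_{[0,1]}B_H$ to within $1\%$ and the expected stationary workload to within $11\%$. We also obtain explicit bounds for Pickands constant, which differ by less than $7\%$ for $H\ge\frac25$, and we find in closed form the quadratic terms in the expansions of all these quantities at $H=\hf$. The proofs rest on exact formulas for the sup-functionals in terms of a normalized excursion of fractional Brownian motion, and on a log-concavity property of this excursion.
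\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The workload of a queue with long-range dependent input and the high exceedances of a rough Gaussian process are both described through the supremum of fractional Brownian motion, see e.g.\ \cite{Man07,Pit96}. The constants that appear in these descriptions are known only when the process is a Brownian motion or a straight line.

Let $\{B_H(t):t\in\R\}$ be fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, so that $B_H(0)=0$ and $\var(B_H(t)-B_H(s))=|t-s|^{2H}$. We study
\begin{itemize}
\item[(i)] the expected supremum $\mathscr M_H(T,a):=\e\sup_{t\in[0,T]}\{B_H(t)-at\}$, which for $a>0$ and $T=\infty$ is the expected stationary workload;
\item[(ii)] \emph{Pickands constant} $\mathscr H_H:=\lim_{T\to\infty}\mathscr H_H(T)/T$, where
\[
\mathscr H_H(T):=\e\exp\Big\{\sup_{t\in[0,T]}\big(\sqrt2B_H(t)-t^{2H}\big)\Big\}
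\]
is the \emph{Wills functional}.
\end{itemize}

Bounds for $\mathscr M_H(T,0)$ were found in \cite{Bor17,Bor18}, and bounds for $\mathscr M_H(\infty,a)$ in \cite{BDM21}. The latter differ by a factor of up to about $18$ for $H\le\hf$, and by a factor of at least $2/(1-H)$ for $H>\hf$. Bisewski \cite{Bis22} gave a lower bound that is tangent to $\mathscr M_H(T,a)$ at $H=\hf$, but deteriorates as $H\to1$. For bounds on $\mathscr H_H$ we refer to \cite{Sha96,DeK08,DeH20,Har17}. They are far apart, and the available numerical values come from simulation \cite{DiY14}.

More is known near $H=\hf$. Delorme, Rosso and Wiese \cite{DRW17} derived by path integral methods the expansion
\begin{equation}\label{eq:DRW}
\mathscr H_H=1-2\gamma_{\rm E}(H-\hf)+O\big((H-\hf)^2\big),
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant, and they left the quadratic term as an open problem. Bisewski, D\c{e}bicki and Rolski \cite{BDR21} proved formulas for the first derivatives of $\mathscr M_H(T,a)$ and $\mathscr H_H(T)$ at $H=\hf$. Recently Mukeru and Mulaudzi \cite{MM26} reported that treating the increments of fBm as if they were exchangeable gives surprisingly good approximations, such as $\mathscr M_H(1,0)\approx1/(H\sqrt{2\pi})$, and asked for a rigorous explanation.

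The aim of this paper is to obtain precise and explicit information for $H$ away from $\hf$. For a process $X$ with exchangeable increments, the formula of Kac and Spitzer \cite{Kac54,Spi56} reads $\e\sup_{[0,T]}X=\int_0^T\e X(t)^+\dd t/t$. Accordingly, we put
\begin{equation}\label{def:S}
\mathscr S_H(T,a;\sigma):=\int_0^T\e\big(\sigma B_H(t)-at\big)^+\,\frac{{\rm d}t}{t}.
\end{equation}
Our main result is that, for all $H$, $T$ and $a$,
\[
\mathscr S_H(T,a;\sqrt{\lambda_H})\le\mathscr M_H(T,a)\le\mathscr S_H(T,a;1),
\]
where $\lambda_H$ is an explicit constant, which exceeds $0.98$ for $H\ge\hf$. This explains the approximation of the first moment in \cite{MM26}. The same method gives bounds for Pickands constant, and proves \eqref{eq:DRW} together with its next term.

The tool is a random path $\ex$, the typical excursion of fBm below a level, rescaled to unit length. The second derivatives of $\mathscr M_H(T,a)$ and $\mathscr H_H(T)$ with respect to $T$ turn out to be Laplace transforms of two linear functionals of $\ex$. We do not know the law of $\ex$. However, we show that these functionals are at least as concentrated as their Gaussian counterparts, and this leaves very little freedom.

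In Section~\ref{s:prelim} we introduce the constants, special functions and linear functionals that are needed. Section~\ref{s:main} contains the main results. In Section~\ref{s:exc} we construct the excursion and express the sup-functionals through it. The theorems are proved in Section~\ref{s:proofs}. Appendix~\ref{app:proofs} contains the more technical proofs, and Appendix~\ref{app:calc} the evaluation of one integral.

\section{Preliminaries}\label{s:prelim}

Throughout, $\varphi$ is the standard normal density, $\Psi(y):=\int_0^\infty e^{-\theta y-\theta^2/2}\dd\theta$ is the Mills ratio, and
\[
\lambda_H:=\frac{2H\,\Gamma(3-2H)\Gamma(H+\hf)}{\Gamma(\frac32-H)},\quad
\varrho_H:=\frac{\lambda_H}{4H(1-H)},\quad R:=\frac{\sqrt{\varrho_H}}2,\quad \nu:=\frac1H-1.
\]
We also write
\[
M:=\mathscr M_H(1,0),\qquad \sigma_H:=H\sqrt{2\pi}\,M.
\]

Let $h_\mu(y):=e^{y^2/4}D_\mu(y)$ be the Hermite function, where $D_\mu$ is the parabolic cylinder function. For $\mu=0,1,2,\dots$ it is the monic Hermite polynomial. We use the following standard facts, see \cite[Chapter~12]{DLMF}.
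\begin{itemize}
\item[(H1)] $h_\mu$ solves $f''-yf'+\mu f=0$, $h_\mu'=\mu h_{\mu-1}$, and $h_\mu(0)=2^{\mu/2}\sqrt\pi/\Gamma(\frac{1-\mu}2)$. The equation is invariant under $y\mapsto-y$.
\item[(H2)] As $y\to\infty$, $h_\mu(y)\sim y^\mu$, while every solution that is not a multiple of $h_\mu$ is asymptotic to $c\,y^{-\mu-1}e^{y^2/2}$ with $c\ne0$.
\item[(H3)] $h_\mu>0$ if $\mu\le0$. If $\mu>0$, then $h_\mu$ has $\lceil\mu\rceil$ real zeros. The largest one, $z_\mu$, increases with $\mu$, and $z_{1/2}=-0.76\ldots$, $z_1=0$, $z_{3/2}=0.55\ldots$.
\item[(H4)] For $\mu\in(0,1)\cup(1,2)$,
\[
h_\mu(y)=\frac1{\Gamma(-\mu)}\int_0^\infty\big(e^{-y\theta-\theta^2/2}-1+y\theta\,\mathbf 1_{\{\mu>1\}}\big)\theta^{-1-\mu}\dd\theta.
\]
\end{itemize}
We abbreviate $h:=h_\nu$ and $z:=z_\nu$, and we denote by $k$ the solution of $f''-yf'+\nu f=0$ with $k(z)=1$, $k'(z)=0$.

Fix $(H-\hf)^+<\gamma<\gamma'<H$ and let $\kappa(r):=(r(1-r))^{-H-1/2}$. For a $\gamma$-H\"older function $x$ on $[0,1]$ with $x(0)=0$, put $x^\circ(r):=x(r)-rx(1)$ and
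\begin{align*}
\zeta(x)&:=\frac{x(1)}2+c_H\int_0^1x^\circ(r)\kappa(r)\dd r,\qquad c_H:=\frac{(1-2H)\Gamma(2-2H)}{4\Gamma(\frac32-H)^2},\\
\chi(x)&:=\frac{x(1)}{\lambda_H}-\frac{\cos\pi H}{2\pi H}\int_0^1x^\circ(r)(1-2r)\kappa(r)\dd r.
\end{align*}
Both linear functionals are continuous in the $\gamma$-H\"older norm.

\begin{lemma}\label{lem:kernels}
For $t\in[0,1]$,
\begin{align*}
\cov(\zeta(B_H),B_H(t))&=\hf t^{2H}, &\var\zeta(B_H)&=R^2,\\
\cov(\chi(B_H),B_H(t))&=t, &\var\chi(B_H)&=1/\lambda_H.
\end{align*}
\end{lemma}

These functionals are not new. The variable $\chi(B_H)$ is the value of the fundamental martingale of fBm, see \cite{NVV99}, and $\lambda_H$ is the variance of the best linear unbiased estimator of a drift. For $H<\hf$, $\zeta$ is the integral against a beta distribution, and a tilt of this kind is used in \cite{DHN26} to study the expected infimum. A short proof of Lemma~\ref{lem:kernels} is given in Appendix~\ref{app:proofs}. The lemma implies
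\begin{equation}\label{eq:variances}
\var\big(\chi(B_H)-B_H(1)\big)=\lambda_H^{-1}-1,\qquad \var\big(\zeta(B_H)-\hf B_H(1)\big)=R^2-\tfrac14,
\end{equation}
so that $\lambda_H\le1\le\varrho_H$.

Finally, we recall the Cameron--Martin formula. If $L$ is a centered variable, jointly Gaussian with $B_H$, and $g(t)=\cov(L,B_H(t))$, then
\begin{equation}\label{eq:CM}
\e\,\Phi(B_H+\theta g)=\e\big[\Phi(B_H)\,e^{\theta L-\theta^2\var L/2}\big].
\end{equation}

\section{Main results}\label{s:main}

We call a pair $(T,a)$ \emph{admissible} if $0<T<\infty$ and $a\in\R$, or $T=\infty$ and $a>0$.

\begin{theorem}\label{thm:spitzer}
For every $H\in(0,1)$ and every admissible $(T,a)$,
\[
\mathscr S_H(T,a;\sqrt{\lambda_H})\le\mathscr M_H(T,a)\le\mathscr S_H(T,a;1).
\]
In particular, $\sqrt{\lambda_H}\le\sigma_H\le1$. If $a\ge0$, then also $\mathscr M_H(T,a)\le\sigma_H\mathscr S_H(T,a;1)$.
\end{theorem}

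\begin{theorem}\label{thm:pickands}
Let $\mathscr K_H:=2^{(1-\nu)/2}e^{z^2/2}/h_{\nu-1}(z)$.
\begin{itemize}
\item[(i)] If $H\in(0,1)$, then $\mathscr H_H\le\sigma_H\varrho_H^{\nu/2}\mathscr K_H\le\varrho_H^{\nu/2}\mathscr K_H$.
\item[(ii)] If $H\in[\frac25,1)$, then $\mathscr H_H\ge\sigma_H\mathscr K_H\ge\sqrt{\lambda_H}\,\mathscr K_H$.
\item[(iii)] If $H\in(0,\hf]$, then $\sigma_H\le\sqrt{\varrho_H}\,\Psi(0)/(\nu\Psi(z))$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:second}
Let $\ep:=H-\hf\to0$. Then
\begin{equation}\label{eq:pick2}
\mathscr H_H=1-2\gamma_{\rm E}\ep+\big(4\gamma_{\rm E}+2\gamma_{\rm E}^2-8\log2+8\log^22\big)\ep^2+o(\ep^2).
\end{equation}
Moreover, $\mathscr M_H(T,a)=\mathscr S_H(T,a;\sigma_H)+O(\ep^4)$ for every admissible $(T,a)$, and
\begin{equation}\label{eq:sigma2}
\sigma_H=1-\Big(\frac{\pi^2}2-4\log2-4\log^22\Big)\ep^2+o(\ep^2).
\end{equation}
\end{theorem}

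The coefficients of $\ep^2$ in \eqref{eq:pick2} and \eqref{eq:sigma2} are approximately $1.274$ and $-0.240$. Before discussing the consequences, we describe the idea behind Theorem~\ref{thm:spitzer}.

{\it Outline of the proof of Theorem~\ref{thm:spitzer}.} The quantity $-\partial_T^2\mathscr M_H(T,a)$ is the intensity of excursions of length $T$ of the drifted process, integrated over all levels. By self-similarity it equals $H(1-H)MT^{H-2}Q(aT^{1-H})$, where $Q$ is even and $Q(0)=1$. An excursion returns to the level at which it started, and the drift reduces the density of this event by the factor $e^{-u^2/2}$, where $u=aT^{1-H}$. Given the return, staying below the level is a convex constraint, so its probability is log-concave in $u$. It is also even, by time reversal, and hence largest at $u=0$. Thus $Q(u)\le e^{-u^2/2}$. The Cameron--Martin formula gives $Q(u)\ge e^{-u^2/(2\lambda_H)}$. It remains to determine $M$. This is done by the identity $\partial_a\mathscr M_H(1,0)=-\hf$, which becomes
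\[
\frac1{\sigma_H}=\sqrt{\frac2\pi}\int_0^\infty\frac{1-Q(u)}{u^2}\dd u.
\]
A Gaussian $Q$ reproduces exactly Spitzer's formula \eqref{def:S}.\hfill$\Box$\medskip

Integrating first over $t$ in \eqref{def:S} gives the following special cases.

\begin{corollary}\label{cor:explicit}
Let $H\in(0,1)$ and let $\mathcal N$ be standard normal.
\begin{itemize}
\item[(i)] If $0<T<\infty$, then $\displaystyle\frac{\sqrt{\lambda_H}\,T^H}{H\sqrt{2\pi}}\le\mathscr M_H(T,0)\le\frac{T^H}{H\sqrt{2\pi}}$.
\item[(ii)] If $a>0$, then $\displaystyle\lambda_H^{1/(2-2H)}\le\frac{2H\,a^{H/(1-H)}\,\mathscr M_H(\infty,a)}{(1-H)\,\e|\mathcal N|^{1/(1-H)}}\le1$.
\end{itemize}
\end{corollary}

Numerical evaluation shows that on $[\hf,1)$ the function $\lambda_H$ stays above $0.981$, and $\lambda_H^{1/(2-2H)}$ stays above its limit $4e^{-3/2}=0.892\ldots$ at $H=1$. In particular, (ii) removes the factor $1-H$ that separates the bounds of \cite{BDM21}. The ratio $\varrho_H^{\nu/2}/\sqrt{\lambda_H}$ of the explicit bounds for Pickands constant is below $1.07$ on $[\frac25,1)$. It equals $1$ at $H=\hf$ and tends to $1$ as $H\to1$. For small $H$, Theorem~\ref{thm:pickands}(iii) improves on $\sigma_H\le1$, and the resulting bounds for $\mathscr M_H(1,0)$ behave like $2/\sqrt{\pi H}$ and $\sqrt{2/H}$.

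Some values are collected in Table~\ref{tab}. Its last column is the formula once conjectured for $\mathscr H_H$, which Harper \cite{Har17} disproved for small $H$. It lies below our lower bound in the last four rows.

\begin{table}[ht]
\begin{tabular}{ccccc}
\toprule
$H$&$\mathscr M_H(1,0)$&$\mathscr M_H(\infty,1)$&$\mathscr H_H$&$1/\Gamma(\frac1{2H})$\\
\midrule
$0.10$&$[2.99,\,3.28]$&$[2.63,\,2.98]$&$\le0.72$&$0.042$\\
$0.25$&$[1.512,\,1.561]$&$[1.160,\,1.219]$&$\le1.437$&$1$\\
$0.40$&$[0.992,\,0.998]$&$[0.667,\,0.674]$&$[1.107,\,1.140]$&$1.103$\\
$0.60$&$[0.663,\,0.665]$&$[0.408,\,0.412]$&$[0.887,\,0.901]$&$0.886$\\
$0.75$&$[0.527,\,0.532]$&$[0.483,\,0.500]$&$[0.743,\,0.785]$&$0.738$\\
$0.90$&$[0.439,\,0.444]$&$[48.6,\,52.5]$&$[0.630,\,0.673]$&$0.625$\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds from Theorems~\ref{thm:spitzer} and~\ref{thm:pickands}, rounded outwards.}\label{tab}
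\end{table}

\begin{remark}
Since $\lambda_H=1+O((H-\hf)^2)$, the two bounds of Theorem~\ref{thm:spitzer} are tangent at $H=\hf$. Differentiating \eqref{def:S} therefore gives
\[
\frac{\partial}{\partial H}\mathscr M_H(T,a)\Big|_{H=1/2}=\int_0^T\varphi(a\sqrt t)\,\frac{\log t}{\sqrt t}\dd t,
\]
which recovers the first derivatives found in \cite{BDR21,Bis22}.
\end{remark}

\begin{remark}
We do not obtain a lower bound for $\mathscr H_H$ when $H<\frac25$, and the method does not cover Piterbarg constants. We also do not know whether Spitzer's formula is an upper bound for every Gaussian process with stationary increments, because our proof uses self-similarity.
\end{remark}

\section{The normalized excursion of fractional Brownian motion}\label{s:exc}

From now on we write $B:=B_H$ and $\ell:=t-s$. For a continuous $x:\R\to\R$ and $s<t$ let
\[
m_x(s,t):=\max_{[s,t]}x,\qquad x^{s,t}(r):=\ell^{-H}\big(x(s+r\ell)-x(s)\big),\quad r\in[0,1].
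\]
An \emph{excursion below the level $y$} is a bounded component $(s,t)$ of the set $\{x<y\}$. We define a measure on $\{s<t\}$ by
\[
\mu_x(A):=\int_\R\#\{\text{excursions $(s,t)$ below $y$ with }(s,t)\in A\}\dd y.
\]
A \emph{box} is a set $\bx=[s_1,s_2)\times(t_1,t_2]$ with $s_1<s_2<t_1<t_2$. We put
\[
\Delta_\bx F:=F(s_1,t_1)+F(s_2,t_2)-F(s_1,t_2)-F(s_2,t_1),
\]
which equals $\int_\bx\partial_s\partial_tF$ if $F$ is smooth. There is at most one excursion below $y$ in $\bx$, and there is one if and only if $m_x(s_2,t_1)<y\le m_x(s_1,t_1)\wedge m_x(s_2,t_2)$. Since $m_x(s_1,t_2)=m_x(s_1,t_1)\vee m_x(s_2,t_2)$, we get for $f\in C^1(\R)$
\begin{equation}\label{eq:box}
\int_\bx f'(x(s))\,\mu_x({\rm d}s,{\rm d}t)=\Delta_\bx f(m_x).
\end{equation}

We denote by $K$ the $\gamma'$-H\"older seminorm of $B$ on a fixed compact interval containing the points under consideration. It has a Gaussian tail. For $(s,t)$ and $(s',t')$ in a fixed box, interpolation between the supremum norm and the $\gamma'$-H\"older norm gives
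\begin{equation}\label{eq:holder}
\|B^{s,t}\|_\gamma\le CK,\qquad\|B^{s,t}-B^{s',t'}\|_\gamma\le CK\big(|s-s'|+|t-t'|\big)^{\gamma'-\gamma}.
\end{equation}
Also $\mu_B(\bx)\le CK$, by \eqref{eq:box}.

\begin{proposition}\label{prop:exc}
There is a random $\gamma$-H\"older path $\ex\le0$ on $[0,1]$, with $\ex(0)=\ex(1)=0$, such that for all measurable $F\ge0$
\begin{equation}\label{eq:palm}
\e\int F(s,t,B^{s,t})\,\mu_B({\rm d}s,{\rm d}t)=H(1-H)M\iint_{s<t}\ell^{H-2}\,\e F(s,t,\ex)\dd s\dd t.
\end{equation}
The law of $\ex$ is invariant under $r\mapsto1-r$. For $H=\hf$, $-\ex$ is the standard Brownian excursion.
\end{proposition}

\begin{proof}
Let $\Phi\ge0$ be a bounded measurable functional on $C[0,1]$. The measure $A\mapsto\e\int_A\ell^{-H}\Phi(B^{s,t})\dd\mu_B$ is locally finite. By stationarity of increments and self-similarity, it is invariant under the maps $(s,t)\mapsto(cs+b,ct+b)$, $c>0$. These maps act simply transitively on $\{s<t\}$, so the measure is a multiple of the Haar measure $\ell^{-2}\dd s\dd t$. As a function of $\Phi$, the multiple is a finite measure on $C[0,1]$. Its total mass is $H(1-H)M$, because $\e\mu_B(\bx)=\Delta_\bx(M\ell^H)$ by \eqref{eq:box}. Normalizing this measure gives the law of $\ex$. The symmetry follows from the fact that $B(-\cdot)$ is an fBm. For $H=\hf$, It\^o's excursion theory \cite[Chapter~XII]{RY99} shows that at every level the rescaled excursions are standard Brownian excursions, independent of their endpoints.
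\end{proof}

The next result is the source of all our inequalities. It is proved in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:logconcave}
Let $L$ be a linear combination of $\zeta$, $\chi$ and $x\mapsto x(1)$. Then the function
\[
\theta\mapsto\log\e\,e^{\theta L(\ex)}-\hf\theta^2\var L(B)
\]
is finite and concave on $\R$.
\end{proposition}

We apply it to the two random variables
\[
\eta:=\chi(\ex),\qquad\xi:=-\frac{\zeta(\ex)}R=\frac{c_H}R\int_0^1|\ex(r)|\kappa(r)\dd r.
\]
Time reversal changes the sign of $\eta$, so $\eta$ is symmetric. The variable $\xi$ has the sign of $\hf-H$. Since $\ex(1)=0$, we may use the functionals in \eqref{eq:variances}. A concave function lies below its tangent at $0$. Together with Jensen's inequality for the lower bound, this gives for all $u,\theta\in\R$
\begin{gather}
e^{-u^2/(2\lambda_H)}\le Q(u):=\e\,e^{u\eta-u^2/(2\lambda_H)}\le e^{-u^2/2},\label{eq:Q}\\
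\e\,e^{\theta\xi-\theta^2/2}\le e^{\theta\e\xi-\theta^2/(2\varrho_H)}.\label{eq:xi}
\end{gather}

To treat the Wills functional, put
\[
Y:=\frac{m_B(0,1)-\zeta(B)}R,\qquad W(\theta):=\e\,e^{\theta Y-\theta^2/2}.
\]
By Lemma~\ref{lem:kernels}, \eqref{eq:CM} and self-similarity, for $\vartheta\in\R$ and $T>0$,
\begin{equation}\label{eq:W}
W(\vartheta RT^H)=\e\exp\Big\{\vartheta\max_{t\in[0,T]}\big(B(t)-\tfrac\vartheta2t^{2H}\big)\Big\}.
\end{equation}
Thus $\mathscr H_H(T)=W(\sqrt2RT^H)$. Negative arguments will be equally important. For $\vartheta=-1$ the right-hand side of \eqref{eq:W} is at most $\e\min\{1,e^{-B(T)-T^{2H}/2}\}$, so $W(-\infty)=0$.

\begin{proposition}\label{prop:ode}
For $T>0$ and $a,\theta\in\R$,
\begin{align}
\partial_T^2\mathscr M_H(T,a)&=-H(1-H)M\,T^{H-2}\,Q(aT^{1-H}),\label{eq:odeM}\\
\nu W'(\theta)-\theta W''(\theta)&=\frac{\nu M}R\,\e\,e^{\theta\xi-\theta^2/2}.\label{eq:odeW}
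\end{align}
\end{proposition}

\begin{proof}
By self-similarity and \eqref{eq:CM}, $\mathscr M_H(T,a)$ is a smooth function of $(T,a)\in(0,\infty)\times\R$. Let
\[
\Lambda(s,t):=\exp\big\{-u\chi(B^{s,t})-u^2/(2\lambda_H)\big\},\qquad u=a\ell^{1-H}.
\]
By Lemma~\ref{lem:kernels}, this is the Cameron--Martin density of the drift $r\mapsto-ar$ for the increments of $B$ on $[s,t]$. The expected maximum of $B(r)-ar$ over $[s,t]$ is $\mathscr M_H(\ell,a)-as$. Hence, by \eqref{eq:box},
\[
\Delta_\bx\mathscr M_H(\ell,a)=\e\big[\Lambda(s_1,t_2)\,\mu_B(\bx)\big].
\]
The left-hand side is additive in $\bx$. We partition $\bx$ into small boxes, add up these identities, and let the mesh tend to $0$. By \eqref{eq:holder}, $\Lambda$ is continuous and bounded by $Ce^{CK}$, so dominated convergence yields
\[
\Delta_\bx\mathscr M_H(\ell,a)=\e\int_\bx\Lambda(s,t)\,\mu_B({\rm d}s,{\rm d}t).
\]
Now \eqref{eq:odeM} follows from \eqref{eq:palm}, since $Q$ is even.

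For \eqref{eq:odeW}, fix $\vartheta\ne0$ and put instead
\[
\Lambda(s,t):=\exp\big\{-\vartheta\zeta_{s,t}-\hf\vartheta^2R^2\ell^{2H}\big\},\qquad\zeta_{s,t}:=B(s)+\ell^H\zeta(B^{s,t}).
\]
By Lemma~\ref{lem:kernels}, $\var(B(r)-\zeta_{s_1,t_2})=R^2(t_2-s_1)^{2H}$ for all $r\in[s_1,t_2]$. Therefore, for $r,s\in[s_1,t_2]$,
\[
\cov\big(B(s)-\zeta_{s_1,t_2},\,B(r)-B(s)\big)=-\hf|r-s|^{2H}.
\]
If $[s,t]\subset[s_1,t_2]$, then \eqref{eq:CM} with $L=B(s)-\zeta_{s_1,t_2}$, followed by \eqref{eq:W}, gives
\[
\e\big[e^{\vartheta m_B(s,t)}\Lambda(s_1,t_2)\big]=W(\vartheta R\ell^H).
\]
We apply \eqref{eq:box} with $f(y)=e^{\vartheta y}$, partition as before, and use \eqref{eq:palm}. With $\theta=\vartheta R\ell^H$, we obtain
\begin{align*}
\Delta_\bx W(\vartheta R\ell^H)&=\vartheta\,\e\int_\bx e^{\vartheta B(s)}\Lambda(s,t)\,\mu_B({\rm d}s,{\rm d}t)\\
&=\vartheta H(1-H)M\int_\bx\ell^{H-2}\,\e\,e^{\theta\xi-\theta^2/2}\dd s\dd t.
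\end{align*}
Since $-\partial_\ell^2W(\vartheta R\ell^H)=H^2\ell^{-2}\theta\,(\nu W'(\theta)-\theta W''(\theta))$, this is \eqref{eq:odeW}.
\end{proof}

Solving \eqref{eq:odeW} leads to exact formulas in terms of the single variable $\xi$.

\begin{proposition}\label{prop:exact}
For every $H\in(0,1)$,
\[
\e\,h(\xi)=0,\qquad\sigma_H=\frac{\sqrt{\varrho_H}\,\Psi(0)}{\nu\,\e\Psi(\xi)},\qquad\mathscr H_H=\sigma_H\varrho_H^{\nu/2}\mathscr K_H\,\e\,k(\xi).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:xi}, $\e\exp\{(\hf+c)\xi^2\}<\infty$ for some $c>0$. By (H2), all three expectations are finite.

The integral of the left-hand side of \eqref{eq:odeW} over $[-b,0]$ is $(1+\nu)(1-W(-b))-bW'(-b)$. As $b\to\infty$, the integral of the right-hand side tends to $\nu M\,\e\Psi(\xi)/R$. Hence $bW'(-b)$ converges, and its limit is $0$ because $W(-\infty)=0$. Thus $\nu M\,\e\Psi(\xi)=(1+\nu)R$, which is the second formula.

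Let $G$ be the law of $Y$ divided by $\varphi$, so that $W(\theta)=\int\varphi(y-\theta)\,G({\rm d}y)$. For $j=0,1,2$, the distribution $\varphi G^{(j)}$ has the two-sided Laplace transform $e^{\theta^2/2}W^{(j)}(\theta)$. By uniqueness of the transform, \eqref{eq:odeW} says that $v:=G'$ satisfies
\[
(\varphi v')'+\nu\varphi v=\mathfrak n,\qquad\mathfrak n:=\frac{\nu M}R\,\p(\xi\in\cdot).
\]
In particular $v$ is a continuous function, and $G$ is a nonnegative $C^1$ function. Write $[f,g]:=\varphi(f'g-fg')$. If $f$ solves the homogeneous equation, then ${\rm d}[v,f]=f\dd\mathfrak n$. Also $[h,k]=\varphi(z)h'(z)=:w$ is a positive constant, and
\[
w\,v=[v,k]\,h-[v,h]\,k.
\]
Let $A_h$ and $A_k$ be the limits of $[v,h]$ and $[v,k]$ at $+\infty$. By (H2) and the exponential moment of $\xi$,
\[
w\,v(y)=A_kh(y)-A_hk(y)+O(e^{-cy^2/2}),\qquad y\to\infty.
\]
If $A_h\ne0$, then $G(y)$ is of order $y^{-\nu-2}e^{y^2/2}$, which contradicts $W(1)<\infty$. So $A_h=0$.

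The same argument at $-\infty$, with the basis $h(-\cdot),k(-\cdot)$, shows that $v=f_-+O(e^{-cy^2/2})$ there. Here $f_-$ is the homogeneous solution for which $[v,f](-\infty)=[f_-,f]$ for all homogeneous solutions $f$. If $f_-\ne0$, then (H2) and $G\ge0$ force $G(y)\to\infty$ as $y\to-\infty$, which contradicts $W(-\infty)=0$. So $f_-=0$, and consequently
\[
0=A_h=\int h\dd\mathfrak n,\qquad A_k=\int k\dd\mathfrak n.
\]
This proves the first formula. Moreover, $G$ is bounded at $-\infty$, and $G(y)/y^{1/H}\to HA_k/w$ as $y\to\infty$. Hence $W(\theta)/\theta^{1/H}$ has the same limit, and
\[
\mathscr H_H=(\sqrt2R)^{1+\nu}\,\frac{H\nu M}{R\,\varphi(z)h'(z)}\,\e\,k(\xi).
\]
Since $h'=\nu h_{\nu-1}$ and $HM=\sigma_H/\sqrt{2\pi}$, this is the third formula.
\end{proof}

\section{Proofs of Theorems~\ref{thm:spitzer}, \ref{thm:pickands} and~\ref{thm:second}}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:spitzer}}
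Reversing time on $[0,T]$ gives
\begin{equation}\label{eq:reversal}
\mathscr M_H(T,-a)=\mathscr M_H(T,a)+aT.
\end{equation}
The function $\mathscr S_H$ satisfies the same relation, so we may assume that $a\ge0$.

Let $a>0$. By \eqref{eq:odeM}, $\mathscr M_H(\cdot,a)$ is concave. It lies between $0$ and $MT^H$, so its derivative vanishes at infinity. Integrating \eqref{eq:odeM} twice, with the substitution $u=aT^{1-H}$ in the first step, we find that
\begin{equation}\label{eq:Mrep}
\mathscr M_H(T,a)=\frac{\sigma_Ha}{\sqrt{2\pi}}\int_0^T\int_{at^{1-H}}^\infty\frac{Q(u)}{u^2}\dd u\dd t.
\end{equation}
By monotone convergence this also holds for $T=\infty$. If $Q$ is replaced by $1$, then the right-hand side becomes $MT^H$. Therefore
\[
\frac{M-\mathscr M_H(1,a)}a=\frac{\sigma_H}{\sqrt{2\pi}}\int_0^1\int_{at^{1-H}}^\infty\frac{1-Q(u)}{u^2}\dd u\dd t.
\]
Since $\mathscr M_H(1,\cdot)$ is smooth, \eqref{eq:reversal} shows that the left-hand side tends to $\hf$ as $a\downarrow0$. By monotone convergence,
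\begin{equation}\label{eq:sumrule}
\frac1{\sigma_H}=\sqrt{\frac2\pi}\int_0^\infty\frac{1-Q(u)}{u^2}\dd u.
\end{equation}
For $Q(u)=e^{-u^2/(2\sigma^2)}$ the right-hand side equals $1/\sigma$. So \eqref{eq:Q} gives $\sqrt{\lambda_H}\le\sigma_H\le1$, which is the theorem for $a=0$.

Integration by parts shows that
\[
\e(\sigma\mathcal N-x)^+=\frac{\sigma x}{\sqrt{2\pi}}\int_x^\infty\frac{e^{-u^2/(2\sigma^2)}}{u^2}\dd u,\qquad x>0.
\]
Hence, for $a>0$,
\begin{equation}\label{eq:Srep}
\mathscr S_H(T,a;\sigma)=\frac{\sigma a}{\sqrt{2\pi}}\int_0^T\int_{at^{1-H}}^\infty\frac{e^{-u^2/(2\sigma^2)}}{u^2}\dd u\dd t.
\end{equation}
All the claims follow by comparing \eqref{eq:Mrep} with \eqref{eq:Srep}, using \eqref{eq:Q} and the bounds on $\sigma_H$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:pickands}}
For $H=\hf$ we have $\xi=z=0$, and all the claims are equalities by Proposition~\ref{prop:exact}. Assume that $\nu\ne1$. If $\nu>1$, then $\xi\ge0$ and $z>0$. In this case we use the fact that, for every solution $f$ of $f''-yf'+\nu f=0$,
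\begin{equation}\label{eq:sonin}
(\nu f^2+f'^2)'=2yf'^2\ge0\quad\text{on }[0,z].
\end{equation}

{\bf Proof of (i).} By Proposition~\ref{prop:exact}, it suffices to show that $k(\xi)\le1$. Since $(\varphi k')'=-\nu\varphi k$, the function $k$ decreases as $y$ moves away from $z$, until it reaches a zero. By Sturm's separation theorem, $k$ has at most one zero in any interval free of zeros of $h$. Hence $k\le1$ on $[z,\infty)$. If $\nu<1$, then $z$ is the only zero of $h$, and $k\le1$ on $\R$. If $\nu>1$, then \eqref{eq:sonin} gives $k^2\le1$ on $[0,z]$.

{\bf Proof of (iii).} Let $\nu>1$. On $[0,z]$ we have $|h'|\le h'(z)$ by \eqref{eq:sonin}. On $[z,\infty)$ we have $h''=\nu(\nu-1)h_{\nu-2}>0$ by (H3). Thus $h(y)\ge h'(z)(y-z)$ for all $y\ge0$, and $\e h(\xi)=0$ implies
\begin{equation}\label{eq:mean}
\e\xi\le z.
\end{equation}
As $\Psi$ is convex and decreasing, $\e\Psi(\xi)\ge\Psi(z)$. The claim follows from Proposition~\ref{prop:exact}.

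{\bf Proof of (ii).} Here $\nu\le\frac32$. Put $y_0:=\sqrt{\varrho_H}\,\e\xi$. Inserting \eqref{eq:xi} into (H4) and rescaling $\theta$, we obtain
\begin{equation}\label{eq:compare}
\Gamma(-\nu)\big(\e h(\pm\xi)-\varrho_H^{-\nu/2}h(\pm y_0)\big)\le0.
\end{equation}
We shall see below that $h(-z)\ne0$. The solution $k(y)-h(-y)/h(-z)$ vanishes at $z$, so it is a multiple of $h$. Hence $\e k(\xi)=\e h(-\xi)/h(-z)$. By Proposition~\ref{prop:exact}, it suffices to show that this ratio is at least $\varrho_H^{-\nu/2}$.

If $\nu<1$, then $\Gamma(-\nu)<0$, $h$ is increasing, $z<0$ and $h(-z)>0$. From \eqref{eq:compare} and $\e h(\xi)=0$ we get $y_0\le z$. Therefore
\[
\e h(-\xi)\ge\varrho_H^{-\nu/2}h(-y_0)\ge\varrho_H^{-\nu/2}h(-z).
\]

If $1<\nu\le\frac32$, then $\Gamma(-\nu)>0$. Since $\lambda_H\le1$, we have $\varrho_H\le\frac{25}{24}$. By (H3),
\[
\sqrt{\varrho_H}\,z\le\sqrt{25/24}\,z_{3/2}<-z_{1/2}\le-z_{\nu-1}.
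\]
So $h$ is increasing on $[-\sqrt{\varrho_H}z,\infty)$, and in particular $h(-z)<0$. From \eqref{eq:compare} we get $h(y_0)\ge0$. Together with $y_0\ge0$ and \eqref{eq:mean}, this gives $z\le y_0\le\sqrt{\varrho_H}z$. Therefore
\[
\e h(-\xi)\le\varrho_H^{-\nu/2}h(-y_0)\le\varrho_H^{-\nu/2}h(-z).
\]
In both cases the claim follows on dividing by $h(-z)$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:second}}
Near $H=\hf$ the variable $\xi$ is of order $\ep$. For this reason the second-order terms depend only on the Brownian excursion, through the following lemma. It is proved in Appendix~\ref{app:calc}.

\begin{lemma}\label{lem:variance}
As $\ep\to0$, $\e\xi=O(\ep)$ and $\var\xi=(\mathcal V+o(1))\ep^2$, where
\[
\mathcal V:=\frac{4\pi^2}3-8\pi+24\log2-8\log^22.
\]
\end{lemma}

Put $\delta:=\nu-1=-4\ep+8\ep^2+O(\ep^3)$. The duplication formula gives $\varrho_H=2^{1-2H}\Gamma(H+\hf)\Gamma(1-H)/\sqrt\pi$, and hence
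\[
\log\varrho_H=\tfrac{\pi^2}3\ep^2+O(\ep^3).
\]
By \eqref{eq:xi}, $\xi-\e\xi$ is sub-Gaussian with variance parameter $1-1/\varrho_H=O(\ep^2)$. The third derivatives of $h$, $k$ and $\Psi$ are bounded by $Ce^{y^2}$, uniformly for $\nu$ near $1$. So for each of these functions
\[
\e f(\xi)=f(\e\xi)+\hf f''(\e\xi)\var\xi+O(\ep^3).
\]
We have $h''(y)=O(\ep)$ for $y=O(\ep)$, and $h'(0)\to1$. Thus $\e h(\xi)=0$ implies $\e\xi=z+O(\ep^3)$, and
\begin{align*}
z&=-\frac{h(0)}{h'(0)}+O(\delta^3)=\frac{\delta\,\Gamma(\frac{1-\delta}2)}{\sqrt2(1+\delta)\Gamma(1-\frac\delta2)}+O(\delta^3)\\
&=\sqrt{\pi/2}\,\big(\delta+(\log2-1)\delta^2\big)+O(\delta^3).
\end{align*}
Since $k''(z)=-\nu$ and $\Psi''(0)=\Psi(0)$,
\[
\e k(\xi)=1-\hf\mathcal V\ep^2+o(\ep^2),\qquad\e\Psi(\xi)=\Psi(z)\big(1+\hf\mathcal V\ep^2+o(\ep^2)\big).
\]

{\bf Proof of \eqref{eq:sigma2}.} We have
\[
\log\frac{\Psi(z)}{\Psi(0)}=-\sqrt{2/\pi}\,z+\hf\Big(1-\frac2\pi\Big)z^2+O(z^3).
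\]
Inserting the above expansions into Proposition~\ref{prop:exact} gives
\begin{equation}\label{eq:logsigma}
\log\sigma_H=\hf\Big(\frac{\pi^2}3-\mathcal V\Big)\ep^2+\Big(\log2-\frac\pi4\Big)\delta^2+o(\ep^2).
\end{equation}
As $\delta^2=16\ep^2+O(\ep^3)$, this is \eqref{eq:sigma2}.

{\bf Proof of \eqref{eq:pick2}.} By (H1),
\[
h_\delta(z)=\frac{2^{\delta/2}\sqrt\pi}{\Gamma(\frac{1-\delta}2)}+\frac\pi2\delta^2+O(\delta^3).
\]
Also $\log\big(\Gamma(\frac{1-\delta}2)/\sqrt\pi\big)=(\hf\gamma_{\rm E}+\log2)\delta+\frac{\pi^2}{16}\delta^2+O(\delta^3)$. Hence
\[
\log\mathscr K_H=\hf\gamma_{\rm E}\delta+\Big(\frac{\pi^2}{16}-\frac\pi4\Big)\delta^2+O(\delta^3).
\]
Combining this with \eqref{eq:logsigma} and Proposition~\ref{prop:exact}, we arrive at
\begin{align*}
\log\mathscr H_H&=\hf\gamma_{\rm E}\delta+\Big(\frac{\pi^2}3-\mathcal V+16\log2-8\pi+\pi^2\Big)\ep^2+o(\ep^2)\\
&=\hf\gamma_{\rm E}\delta-8(\log2-\log^22)\ep^2+o(\ep^2).
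\end{align*}
Exponentiating gives \eqref{eq:pick2}.

{\bf Proof of the expansion of $\mathscr M_H(T,a)$.} The case $a=0$ is the definition of $\sigma_H$, so by \eqref{eq:reversal} we may take $a>0$. By \eqref{eq:Q}, $\eta$ is symmetric and sub-Gaussian with variance parameter $\lambda_H^{-1}-1=O(\ep^2)$. Therefore, uniformly in $u$,
\[
Q(u)=e^{-u^2/(2\tilde\sigma^2)}+O\big(\ep^4u^4e^{-u^2/4}\big),\qquad\tilde\sigma^{-2}:=\lambda_H^{-1}-\e\eta^2.
\]
By \eqref{eq:sumrule}, $\sigma_H=\tilde\sigma+O(\ep^4)$. Hence $Q(u)=e^{-u^2/(2\sigma_H^2)}+O(\ep^4u^2e^{-u^2/5})$, and the claim follows from \eqref{eq:Mrep} and \eqref{eq:Srep}.\hfill$\Box$

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:kernels}]
Both sides of each identity are real-analytic in $H\in(0,1)$, so we may assume that $H<\hf$. Then $c_H\kappa$ is the density of the beta distribution with both parameters equal to $\hf-H$. In particular, $c_H\int_0^1(1-2r)^2\kappa(r)\dd r=1/(2-2H)$. Put $b:=\int_0^1r^{2H}\kappa(r)\dd r=\pi/\cos\pi H$. Then $c_Hb=2R^2$, and the definitions simplify to
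\[
\zeta(x)=c_H\int_0^1x(r)\kappa(r)\dd r,\qquad\chi(x)=-\frac1{2Hb}\int_0^1x(r)(1-2r)\kappa(r)\dd r.
\]
Let $f(t):=\int_0^1|t-r|^{2H}\kappa(r)\dd r$ and $g(t):=\int_0^1|t-r|^{2H}(1-2r)\kappa(r)\dd r$. The substitution $r'=r(1-t)/(t(1-r))$ shows that
\[
\int_0^t(t-r)^{2H-1}\kappa(r)\dd r=\frac{\Gamma(2H)\Gamma(\hf-H)}{\Gamma(\hf+H)}\,(t(1-t))^{H-1/2}.
\]
The right-hand side is invariant under $t\mapsto1-t$, so $f'=0$ and $f=b$. Writing $1-2r=(1-2t)+2(t-r)$ gives $g'=(1-2t)f'+4Hf=4Hb$. The two covariances follow from these identities and the covariance function of fBm. Finally, $\var\zeta(B)=\zeta(r\mapsto\hf r^{2H})=\hf c_Hb=R^2$ and $\var\chi(B)=\chi(r\mapsto r)=1/\lambda_H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logconcave}]
We replace the maximum by
\[
m^\beta(s,t):=\frac1\beta\log\int_s^te^{\beta B(r)}\dd r,\qquad\beta\ge1.
\]
The first derivative in time of this functional was used by Molchan \cite{Mol99} in the persistence problem. We need the mixed second derivative, which is
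\[
\partial_s\partial_tm^\beta=\ell^{H-2}\omega_{\beta\ell^H}(B^{s,t}),\qquad\omega_\beta(x):=\frac{e^{\beta x(0)+\beta x(1)}}{\beta\big(\int_0^1e^{\beta x(r)}\dd r\big)^2}.
\]
The weight $\omega_\beta$ is log-concave in $x$. Put $\Phi:=e^{\theta L}$ and $J(\beta):=\e[\omega_\beta(B)\Phi(B)]$. By \eqref{eq:CM}, with $g(t)=\cov(L(B),B(t))$,
\[
J(\beta)\,e^{-\theta^2\var L(B)/2}=\e\,\omega_\beta(B+\theta g).
\]
The right-hand side is log-concave in $\theta$. Indeed, by Pr\'ekopa's theorem \cite{Pre73} marginals of log-concave functions are log-concave, so this holds when $B$ is replaced by a piecewise linear interpolation. We can pass to the limit because $\omega_\beta(x)\le e^{4\beta\|x\|_\infty}$.

By \eqref{eq:holder} and \eqref{eq:palm}, $\e\Phi(\ex)$ is finite. Log-concavity is preserved under pointwise limits, so it remains to show that, for each fixed $\theta$,
\begin{equation}\label{eq:soft}
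\lim_{\beta\to\infty}J(\beta)=H(1-H)M\,\e\Phi(\ex).
\end{equation}
We first prove this for a local average of $J$, and then remove the average. Below, $K$ refers to the interval $[-1,2]$, and $C$ does not depend on $\beta$.

\emph{Step 1.} Let $[s,t]\subset[-1,2]$ with $\ell\ge1$. On a subinterval of length $(1+\beta K)^{-1/\gamma'}$ containing a maximizer, we have $\beta(m_B(s,t)-B)\le1$. Hence
\begin{equation}\label{eq:laplace}
|m^\beta(s,t)-m_B(s,t)|\le C\beta^{-1}\log(3+\beta K).
\end{equation}
Put $\tau:=\beta^{-1/4}$, $\bx:=[-\tau,0)\times(1,1+\tau]$ and $\mu^\beta:=\partial_s\partial_tm^\beta\dd s\dd t$. By \eqref{eq:box} and \eqref{eq:laplace},
\[
|\mu^\beta(\bx)-\mu_B(\bx)|\le C\beta^{-3/4}(1+K).
\]
By \eqref{eq:holder}, the function $\Phi(B^{s,t})$ is bounded on $\bx$ by $e^{CK}$, and its oscillation there is at most $Ce^{CK}\tau^{\gamma'-\gamma}$. Therefore
\[
\Big|\int_\bx\Phi(B^{s,t})\dd\mu^\beta-\int_\bx\Phi(B^{s,t})\dd\mu_B\Big|\le Ce^{CK}\big(\beta^{-3/4}+\tau^{\gamma'-\gamma}\mu_B(\bx)\big).
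\]
We have $\e\mu_B(\bx)\le C\tau^2$ and $\mu_B(\bx)\le CK$. So H\"older's inequality gives $\e[e^{CK}\mu_B(\bx)]\le C_p\tau^{2/p}$ for every $p>1$. Taking $p$ close to $1$, we see that the right-hand side above has expectation $o(\tau^2)$. By \eqref{eq:palm},
\begin{equation}\label{eq:average}
\tau^{-2}\int_\bx\ell^{H-2}J(\beta\ell^H)\dd s\dd t\longrightarrow H(1-H)M\,\e\Phi(\ex).
\end{equation}

\emph{Step 2.} Let $\beta'\in[\beta,\beta(1+2\tau)]$. On $[0,1]$ put
\[
\tilde B:=B-\hf B(1),\qquad D:=\max\tilde B\ge0,\qquad\psi(\beta):=\log\int_0^1e^{\beta\tilde B(r)}\dd r.
\]
Then $\omega_\beta(B)=\beta^{-1}e^{-2\psi(\beta)}$. The function $\psi$ is convex and vanishes at $0$. Together with \eqref{eq:laplace}, this gives
\begin{equation}\label{eq:psi}
D-\frac C{\beta'}\log(3+\beta'K)\le\frac{\psi(\beta')}{\beta'}\le\psi'(\beta')\le D.
\end{equation}
On the event $\Omega_\beta:=\{D\le\beta^{-7/8},\,K\le\beta\}$ we thus have $|\psi'(\beta')|\le C\beta^{-7/8}$. Since $\beta'-\beta\le2\beta^{3/4}$, it follows that $\omega_{\beta'}(B)/\omega_\beta(B)=1+O(\beta^{-1/8})$ on $\Omega_\beta$.

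By \eqref{eq:psi}, we always have $\omega_{\beta'}(B)\le(3+3\beta K)^Ce^{-2\beta D}$. As $K$ has a Gaussian tail, $\e[\omega_{\beta'}(B)\Phi(B);\Omega_\beta^c]\to0$ uniformly in $\beta'$. Consequently $J(\beta')=(1+o(1))J(\beta)+o(1)$ uniformly in $\beta'$, and \eqref{eq:soft} follows from \eqref{eq:average}.
\end{proof}

\section{Calculation of the variance in Lemma~\ref{lem:variance}}\label{app:calc}

Put $\mathcal A_H(x):=\int_0^1|x^\circ(r)|\kappa(r)\dd r$. Then $\xi=(c_H/R)\mathcal A_H(\ex)$ and $c_H/R\sim-\ep$. We show that the first two moments of $\mathcal A_H(\ex)$ are continuous at $H=\hf$, and then compute the variance at $H=\hf$.

Fix $\gamma=\frac14$, $\gamma'=\frac13$ and $\bx=[1,2)\times(3,4]$. For $H\in[\frac25,\frac35]$ the moments of $K$ are bounded uniformly in $H$. So along any sequence $H\to\hf$, Skorokhod's representation allows us to assume that $B_H\to B_{1/2}$ a.s.\ in the $\gamma$-H\"older norm on $[0,4]$. Then $\mathcal A_H(B_H^{s,t})$ converges uniformly on $\bx$ to a continuous function. The measures $\mu_{B_H}$ converge weakly on $\bx$, because by \eqref{eq:box} their distribution functions converge. For $j=0,1,2$, the integrals $\int_\bx\mathcal A_H(B_H^{s,t})^j\dd\mu_{B_H}$ therefore converge a.s. They are bounded by $CK^{j+1}$, so their expectations converge as well. By \eqref{eq:palm}, this proves the continuity.

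It remains to show that $\var\mathcal A=\mathcal V$, where $\mathcal A:=\int_0^1|\ex(r)|\dd r/(r(1-r))$ and $|\ex|$ is the Brownian excursion. The latter is distributed as the norm of a three-dimensional Brownian bridge \cite[Chapter~XII]{RY99}. The substitution $r=1/(1+e^{-2x})$ gives
\[
\mathcal A=\int_\R\frac{|U(x)|}{\cosh x}\dd x,
\]
where the three coordinates of $U$ are independent stationary Gaussian processes with covariance $e^{-|x|}$. Since $\e|U(0)|=\sqrt{8/\pi}$, we get $(\e\mathcal A)^2=8\pi$.

The norm of a vector in $\R^3$ is twice the mean absolute value of its projection on a uniformly distributed direction. The scalar product of two independent such directions is uniform on $[-1,1]$. For standard normal variables with correlation $q$, $\e|\mathcal N_1\mathcal N_2|=\frac2\pi(\sqrt{1-q^2}+q\arcsin q)$. Averaging this over $q\in[0,e^{-|x|}]$ yields
\[
\e|U(0)||U(x)|=\frac2\pi\Big(3\cos\vartheta+(1+2\sin^2\vartheta)\frac\vartheta{\sin\vartheta}\Big),\qquad\sin\vartheta=e^{-|x|}.
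\]
As $\int_\R\dd y/(\cosh y\cosh(x+y))=2x/\sinh x$, we obtain
\[
\e\mathcal A^2=\frac{16}\pi\int_0^{\pi/2}\big(3+\vartheta\cot\vartheta+3\vartheta\tan\vartheta\big)\log\frac1{\sin\vartheta}\dd\vartheta=:\frac{16}\pi(3I_0+I_1+3I_2).
\]
We use the following classical integrals over $[0,\pi/2]$:
\begin{gather*}
\int\log\sin=-\frac\pi2\log2,\qquad\int\log^2\sin=\frac\pi2\log^22+\frac{\pi^3}{24},\\
\int\log\sin\,\log\cos=\frac\pi2\log^22-\frac{\pi^3}{48},\qquad\int\tan\,\log\sin=-\frac{\pi^2}{24}.
\end{gather*}
The first gives $I_0=\frac\pi2\log2$. Integration by parts gives $I_1=\hf\int\log^2\sin=\frac\pi4\log^22+\frac{\pi^3}{48}$. Integrating by parts once more, and then replacing $\vartheta$ by $\frac\pi2-\vartheta$, we find
\[
-\int\log\sin\,\log\cos=I_2+\int_0^{\pi/2}\vartheta\cot\vartheta\,\log\cos\vartheta\dd\vartheta=2I_2-\frac{\pi^3}{48}.
\]
So $I_2=\frac{\pi^3}{48}-\frac\pi4\log^22$. Altogether $\e\mathcal A^2=24\log2-8\log^22+\frac43\pi^2$, and $\var\mathcal A=\mathcal V$.\hfill$\Box$

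\end{document}
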